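\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ten}{\otimes_R}
\newcommand{\sw}[1]{^{(#1)}}
\newcommand{\act}{\vartriangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Para-Hopf algebroids and their cocyclic modules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the theorem of Khalkhali and Rangipour that the
Connes-Moscovici operators of a bialgebroid form a cocyclic module exactly
when the bialgebroid is para-Hopf. In homogeneous coordinates the cyclic
operator is a rotation, so any one coordinate may be normalized to $1$.
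At that coordinate a coface repeats the $1$ and a codegeneracy deletes it.
All the cyclic identities can be read off from these three rules.

\section{Introduction}

Cyclic cohomology of Hopf algebras rests on the fact that a certain
operator $\tau$, built from the product, the coproduct and a twisted
antipode, satisfies the relations of the cyclic category \cite{cm99}.
Connes and Moscovici met the same operator on a bialgebroid of transverse
differential operators \cite{cm01}. Khalkhali and Rangipour then determined
when it gives a cocyclic module for a general bialgebroid $(H,R)$
\cite[Theorem 3.1]{kr}: the antialgebra map $T$ which replaces the twisted
antipode must be an involution and satisfy one identity in $H\ten H$.
They called the resulting structure a {\it para-Hopf algebroid}.
Our purpose is to simplify the proof of their theorem.

There are two established ways to such a result. The first, followed in
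\cite{cm99,kr}, is direct computation. In \cite{kr} the powers of $\tau$,
its relation with the coface $\delta_1$, and its relations with the
codegeneracies each take a separate calculation. The last of these needs a
lemma on the counit of a product, and the remaining identities are left to
the reader.

The second way is due to Crainic \cite{cr}. It was streamlined for Hopf
algebras in \cite{hkrs} and carried over to Hopf algebroids by Kowalzig and
Posthuma \cite{kp} and by Kowalzig and Kr\"ahmer \cite{kk}; see also
\cite{bst,hks} for categorical frameworks. Here one constructs an auxiliary
cocyclic module on the cyclic tensor powers of the coring $H$, identifies
its coinvariants with $H^{\ten n}$ by a partial integration lemma, and
checks that its operators descend to those of Connes and Moscovici. Forming
the coinvariants requires a right action of $H$ on the base, which in
\cite{kp} comes from the second bialgebroid structure of B\"ohm and
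Szlach\'anyi \cite{bsz}. This method has the merit of allowing
coefficients, which we do not consider.

We keep just one ingredient of the second method. The elements
\[
[h_0,\dots,h_n]=T(h_0)\sw1h_1\ten\dots\ten T(h_0)\sw nh_n
\]
are the values of Crainic's projection, and the fact that $\tau$ rotates
their entries goes back to \cite{cr} (for Hopf algebroids, cf.\ \cite{kp}).
Our observation, which we have not seen elsewhere, is that this fact makes
the rest of the construction unnecessary. Because of the rotation, the
elements with $h_i=1$ span $H^{\ten n}$ for {\it each} fixed $i$, and not
only for $i=0$. An identity can therefore be tested with a $1$ in the very
place where the coface or codegeneracy acts, and there these operators only
repeat or delete the $1$.

As a result the proof contains a single calculation with $T$, which is four
lines long. It needs no auxiliary cocyclic module, no cyclic tensor product,
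no coinvariants and no right action on the base, and it never evaluates the
counit on a product. Section 2 recalls the definitions. Section 3 proves the
theorem from these definitions alone.

\section{Bialgebroids and para-antipodes}

This section fixes the axioms, which are those of \cite{lu,kr}, and
describes two standard actions on tensor powers. We work over a commutative
ring $k$. Algebras, algebra maps and antialgebra maps are unital.

A {\it bialgebroid} $(H,R)$ is a pair of $k$-algebras with the following
structure.
\begin{itemize}
\item[BA1:] An algebra map $\alpha:R\to H$ and an antialgebra map
$\beta:R\to H$ with commuting images. Every left $H$-module, and $H$ in
particular, is regarded as an $R$-bimodule by $axb=\alpha(a)\beta(b)x$.
\item[BA2:] A coassociative bimodule map $\Delta:H\to H\ten H$, written
$\Delta(h)=h\sw1\ten h\sw2$, such that $\Delta(1)=1\ten1$ and, for $a\in R$
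and $g,h\in H$,
\[
h\sw1\beta(a)\ten h\sw2=h\sw1\ten h\sw2\alpha(a),\qquad
\Delta(gh)=g\sw1h\sw1\ten g\sw2h\sw2.
\]
\item[BA3:] A bimodule map $\epsilon:H\to R$ with $\epsilon(1)=1$ and
$(\epsilon\ten\id)\Delta=(\id\ten\epsilon)\Delta=\id$.
\end{itemize}

\begin{definition}[\cite{kr}]
A {\rm para-Hopf algebroid} is a bialgebroid together with an antialgebra
map $T:H\to H$, its {\rm para-antipode}, such that
\begin{itemize}
\item[PH1)] $T\beta=\alpha$;
\item[PH2)] $T(h\sw1)h\sw2=\beta\epsilon T(h)$ for all $h\in H$;
\item[PH3)] $T^2=\id$ and, for all $h\in H$,
\begin{equation}\label{ph}
T(h\sw1)\sw1h\sw2\ten T(h\sw1)\sw2=1\ten T(h).
\end{equation}
\end{itemize}
\end{definition}

The left hand sides in PH2 and (\ref{ph}) do not depend on the
representative of $\Delta(h)$, because PH1 gives
$T(\beta(a)g)=T(g)\alpha(a)$.

Right multiplications in $H$ are $R$-bimodule maps. Hence we may multiply
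factorwise on the right in $H^{\ten n}$:
\[
(g_1\ten\dots\ten g_n)\cdot(h_1,\dots,h_n)=g_1h_1\ten\dots\ten g_nh_n.
\]
Next, the tensor product over $R$ of two left $H$-modules is a left
$H$-module under $h\act(x\ten y)=h\sw1x\ten h\sw2y$. Indeed, the first
displayed relation in BA2 makes this formula $R$-balanced, and the second
makes it an action. It induces the usual $R$-bimodule structure, since
$\Delta(\alpha(a)\beta(b))=\alpha(a)\ten\beta(b)$. By coassociativity, every
bracketing of $H^{\ten n}$ leads to the same {\it diagonal action}
\begin{equation}\label{diag}
g\act(h_1\ten\dots\ten h_n)=\Delta^{n-1}(g)\cdot(h_1,\dots,h_n),
\end{equation}
where $\Delta^{n-1}:H\to H^{\ten n}$ is the iterated coproduct and
$\Delta^0=\id$.

\section{The cocyclic module of a para-Hopf algebroid}

We now recall the operators of \cite{cm01,kr} and prove the theorem.
For a bialgebroid $(H,R)$ let $H_\natural^0=R$ and
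$H_\natural^n=H^{\ten n}$. The cofaces $\delta_0,\dots,\delta_{n+1}$ and the
codegeneracies $\sigma_0,\dots,\sigma_{n-1}$ on $H_\natural^n$ are as
follows. For $1\le i\le n$, the map $\delta_i$ applies $\Delta$ to the
$i$-th factor and $\sigma_{i-1}$ applies $\epsilon$ to it. The outer cofaces
are
\[
\delta_0(x)=1_H\ten x,\qquad \delta_{n+1}(x)=x\ten1_H.
\]
In degree zero this means $\delta_0=\beta$ and $\delta_1=\alpha$, as in
\cite{kp}.\footnote{These two maps are interchanged in the text of
\cite{kr}. That is a misprint: with the other order,
$\delta_1\delta_0=\delta_0\delta_0$ would force $\alpha=\beta$.}

These maps make $H_\natural$ a cosimplicial module. In fact, operators
acting at different places of a tensor commute, up to renumbering. This
accounts for all the cosimplicial identities except
$\delta_{i+1}\delta_i=\delta_i\delta_i$ and
$\sigma_j\delta_j=\sigma_j\delta_{j+1}=\id$. If the coface applied first is
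an inner one, these are coassociativity and the counit axiom. If it is an
outer one, they are $\Delta(1)=1\ten1$ and $\epsilon(1)=1$.

Given an antialgebra map $T:H\to H$ with $T\beta=\alpha$, define $\tau_n$ on
$H_\natural^n$ by $\tau_0=\id$, $\tau_1=T$ and
\[
\tau_n(h\ten x)=T(h)\act(x\ten1)
\qquad(n\ge2,\ h\in H,\ x\in H_\natural^{n-1}).
\]
The formula is $R$-balanced, since $T(\beta(a)h)=T(h)\alpha(a)$ and
$\alpha(a)\act(x\ten1)=ax\ten1$. We drop the subscript of $\tau$ when the
degree is clear.

\begin{theorem}[Khalkhali-Rangipour]\label{main}
Let $(H,R)$ be a bialgebroid and $T:H\to H$ an antialgebra map with
$T\beta=\alpha$. The operators $\tau_n$ make $H_\natural$ a cocyclic module
if and only if $T$ satisfies PH3. In particular, if $T$ satisfies PH1 and
PH2, then $H_\natural$ is cocyclic if and only if $(H,R,T)$ is a para-Hopf
algebroid.
\end{theorem}

\begin{proof}
To be cocyclic means that the following identities hold on each
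$H_\natural^n$, with $n\ge1$ in the last line:
\begin{align}
\tau^{n+1}&=\id,\label{c1}\\
\tau\delta_i&=\delta_{i-1}\tau\quad(1\le i\le n+1),&
\tau\delta_0&=\delta_{n+1},\label{c2}\\
\tau\sigma_i&=\sigma_{i-1}\tau\quad(1\le i\le n-1),&
\tau\sigma_0&=\sigma_{n-1}\tau^2.\label{c3}
\end{align}
Assume PH3. The identities which involve $H_\natural^0$ say that
$\tau_0=\id$, $T\alpha=\beta$, $T\beta=\alpha$ and $\epsilon=\epsilon T^2$.
They hold because $T\beta=\alpha$ and $T^2=\id$. For the others we use the
{\it symbols}
\[
[h_0,\dots,h_n]=T(h_0)\act(h_1\ten\dots\ten h_n)\in H_\natural^n
\qquad(n\ge1).
\]
Note that $[1,h_1,\dots,h_n]=h_1\ten\dots\ten h_n$.

\medskip\noindent{\it Step 1: $\tau$ rotates a symbol.} We claim that
\begin{equation}\label{rot}
\tau[h_0,h_1,\dots,h_n]=[h_1,\dots,h_n,h_0].
\end{equation}
For $n=1$ this says $T(T(h_0)h_1)=T(h_1)h_0$, which is clear. For $n\ge2$
put $g=T(h_0)$ and $x=h_2\ten\dots\ten h_n$. Then
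\begin{align*}
\tau[h_0,\dots,h_n]
&=\tau\bigl(g\sw1h_1\ten(g\sw2\act x)\bigr)\\
&=\bigl(T(h_1)T(g\sw1)\bigr)\act\bigl((g\sw2\act x)\ten1\bigr)\\
&=T(h_1)\act\Bigl(\bigl((T(g\sw1)\sw1g\sw2)\act x\bigr)\ten T(g\sw1)\sw2\Bigr)\\
&=T(h_1)\act\bigl(x\ten T(g)\bigr).
\end{align*}
The last equality comes from applying the map
$p\ten q\mapsto(p\act x)\ten q$ to (\ref{ph}). As $T(g)=h_0$, this proves
(\ref{rot}).

The symbols with $h_0=1$ span $H_\natural^n$, so (\ref{rot}) gives
(\ref{c1}). In particular $\tau$ is bijective, and by rotating this spanning
set we see that
\begin{equation}\label{span}
\text{for each fixed $i$, the symbols with $h_i=1$ span $H_\natural^n$.}
\end{equation}

\medskip\noindent{\it Step 2: if $h_i=1$, then $\delta_i$ repeats this entry
and $\sigma_{i-1}$ deletes it.} That is,
\begin{align*}
\delta_i[\dots,h_{i-1},1,h_{i+1},\dots]
&=[\dots,h_{i-1},1,1,h_{i+1},\dots]&&(0\le i\le n),\\
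\sigma_{i-1}[\dots,h_{i-1},1,h_{i+1},\dots]
&=[\dots,h_{i-1},h_{i+1},\dots]&&(1\le i\le n,\ n\ge2).
\end{align*}
For $i=0$ this is the definition of $\delta_0$. For $i\ge1$, by
(\ref{diag}) the symbol equals $\Delta^{n-1}(g)\cdot(h_1,\dots,h_n)$ with
$g=T(h_0)$. Since $h_i=1$, the right multiplications affect only the factors
other than the $i$-th, so we may apply $\Delta$ or $\epsilon$ to that factor
first and multiply afterwards. The two rules thus reduce to
$\delta_i\Delta^{n-1}=\Delta^n$ and $\sigma_{i-1}\Delta^{n-1}=\Delta^{n-2}$,
which are coassociativity and the counit axiom.

\medskip\noindent{\it Step 3: reading off the identities.}
By (\ref{span}) we may test each identity on the symbols having a $1$ in a
position of our choice. Let $\bu,\bv$ denote strings of entries, possibly
empty. For $y=[h,\bu,1,\bv]$, with the $1$ in position $i$, Steps 1 and 2
give
\begin{align*}
\tau\delta_i\,y&=[\bu,1,1,\bv,h]=\delta_{i-1}\tau\,y&&(1\le i\le n),\\
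\tau\sigma_{i-1}\,y&=[\bu,\bv,h]=\sigma_{i-2}\tau\,y&&(2\le i\le n).
\end{align*}
The three remaining cases are
\begin{gather*}
\tau\delta_0[1,\bu]=[1,\bu,1]=\delta_{n+1}[1,\bu],\qquad
\tau\delta_{n+1}[1,\bu]=[\bu,1,1]=\delta_n\tau[1,\bu],\\
\tau\sigma_0[h,1,\bv]=[\bv,h]=\sigma_{n-1}\tau^2[h,1,\bv]\qquad(n\ge2),
\end{gather*}
where $\delta_{n+1}[1,\bu]=[1,\bu,1]$ is the definition of $\delta_{n+1}$.
This establishes (\ref{c2}) and (\ref{c3}).

\medskip
Conversely, suppose that $H_\natural$ is cocyclic. Then
$T^2=\tau_1^2=\id$, and the identity $\tau_2\delta_1(h)=\delta_0\tau_1(h)$,
written out, is (\ref{ph}).
\end{proof}

\begin{remark}
Axiom PH2 played no part in the proof. This agrees with the observation of
B\"ohm and Szlach\'anyi \cite{bsz} that it is a consequence of (\ref{ph}):
apply $\id\ten\epsilon$ to both sides.
\end{remark}

The criterion is also stated in \cite{kr} in terms of the powers of $\tau$.
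That form follows at once.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, $H_\natural$ is cocyclic if and
only if $\tau_1^2(h)=h$ and $\tau_2^3(1\ten h)=1\ten h$ for all $h\in H$.
\end{corollary}

\begin{proof}
Both conditions are cases of (\ref{c1}), so they are necessary. If they
hold, then $T^2=\id$ and
$\tau_2^2(1\ten T(h))=\tau_2(T(h)\ten1)=\Delta(h)$. Applying $\tau_2$ once
more gives $1\ten T(h)=\tau_2\Delta(h)$, which is (\ref{ph}).
\end{proof}

\end{document}
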